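\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks, linkcolor={blue}, citecolor={red}]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}
\DeclareMathOperator{\Sf}{Sf}
\DeclareMathOperator{\Mas}{Mas}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sign}{sign}

\title[A short proof of the junction formula]{A short proof of the junction formula for edge states in a channel}
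\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gontier proved that the spectral flow at a junction between two gapped materials in a channel is the difference of their indices. We derive this theorem from one explicit homotopy of bounded potentials. The proof is the same for Hill's and Schr\"odinger operators, and applies directly to continuous families.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

When two insulators are put in contact, states localised near the interface may appear at energies which both of them forbid. According to the principle of bulk-edge correspondence~\cite{Hat93}, the net number of such states is the difference of two integers, one for each material. For continuous one-dimensional models of dislocations, results of this type were obtained in~\cite{Dro21, Gon20}. Gontier~\cite{Gon22} then established the junction formula for arbitrary bounded potentials in a channel. The purpose of this paper is to give a simpler proof of his theorem.

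There are two proofs in~\cite{Gon22}. For Hill's operators (ODE), the spectral flow is identified with a Maslov index of Lagrangian planes, and then with a difference of winding numbers. For Schr\"odinger operators (PDE), the channel is decoupled by a Dirichlet condition. This second proof is the shortest that we know of. Since decoupling changes the domain, it transfers the spectral flow to a power of the resolvent, and quotes from scattering theory that this power changes by a compact operator. The argument is run once to compare left and right edges, and once for a sharp junction. A third deformation handles general junctions. Related interface problems have been studied by decoupling~\cite{KSV14} and by $K$-theory~\cite{Bou25} on lattices, and with Lagrangian planes in the continuum~\cite{GT24, Bal26}.

Here, we do not cut the junction. We place an additional half channel next to it, and exchange the materials on their right ends by a rotation. Only a bounded potential moves, so the domain stays fixed. The one thing to check is that the energy stays out of the essential spectrum, and this is done by the argument which is needed anyway for the statement to make sense.

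The ingredients are classical. Exchanging two summands by a rotation is a standard device of $K$-theory~\cite{Ati67}. Comparing indices by exchanging the ends of two spaces is the idea of the relative index theorem of Gromov and Lawson~\cite{GL83}, and of its $K$-theoretic version by Bunke~\cite{Bun95}; see~\cite{KN12} for an application of such surgery to spectral flows. Our contribution is to observe that, in the present setting, the surgery reduces to the formula~\eqref{eq:K} below.

\medskip

We now state the theorem. Fix $n, d \ge 1$, and set
\[
    \Omega := \R \times \TT^{d-1}, \qquad \Omega^\pm := \{ (x,y) \in \Omega, \ \pm x > 0 \}.
\]
By a \emph{family of potentials}, we mean a continuous map $t \mapsto V_t$ from $\TT^1 = \R / \mathbb{Z}$ to $L^\infty(\Omega, \cS_n)$, where $\cS_n$ is the space of hermitian $n \times n$ matrices. Hill's operators correspond to $d = 1$, and the Schr\"odinger operators of~\cite{Gon22} to $n = 1$. Such a family defines bulk operators and Dirichlet edge operators
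\begin{align*}
    H_t & := - \Delta + V_t \quad \text{on } L^2(\Omega, \C^n), && \text{with domain } H^2(\Omega), \\
    H^\sharp_t & := - \Delta + V_t \quad \text{on } L^2(\Omega^+, \C^n), && \text{with domain } H^2(\Omega^+) \cap H^1_0(\Omega^+).
\end{align*}
An energy $E \in \R$ lies \emph{in the gap} if it belongs to none of the spectra $\sigma(H_t)$. The index of the family at such an energy is
\[
    \cI(H_t, E) := \Sf \big( H^\sharp_t, E, \TT^1 \big),
\]
where the spectral flow $\Sf$ counts positively the eigenvalues crossing $E$ {\bf downwards}.

\begin{theorem}[Junction formula, {\cite[Theorem 1 and Section 4.3]{Gon22}}] \label{th:main}
    Consider two families of potentials $V_{L,t}$ and $V_{R,t}$, and an energy $E$ in the gap of both. Assume that $\chi \in L^\infty(\Omega, \R)$ equals $1$ on $\{ x < -X \}$ and $0$ on $\{ x > X \}$, with $X > 0$, and set
    \[
        H^\chi_t := - \Delta + V^\chi_t, \qquad V_t^\chi := \chi V_{L,t} + (1 - \chi) V_{R,t}.
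    \]
    Then $E$ is never in the essential spectrum of $H^\chi_t$, $H^\sharp_{L,t}$ or $H^\sharp_{R,t}$, so that the three spectral flows are defined, and
    \[
        \boxed{ \Sf \big( H^\chi_t, E, \TT^1 \big) = \cI(H_{R,t}, E) - \cI(H_{L,t}, E). }
    \]
    This integer depends neither on $\chi$, nor on the choice of $E$ in an interval lying in the gap of both families.
\end{theorem}

In particular, if the two indices differ, then $E$ is an eigenvalue of $H^\chi_t$ for some~$t$.

\subsection*{Plan of the paper}
Section~\ref{sec:facts} contains two standard lemmas, with their proofs. Theorem~\ref{th:main} is proved in Section~\ref{sec:junction}. For differentiable families, \cite{Gon22} complements the formula with statements on regular energies and on a Maslov index. They play no role in our proof, and we recover them in Section~\ref{sec:C1}.

\subsection*{Notation of the paper}
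Wave-functions take values in $\C^n$, and inner products are antilinear on the left. The Fourier transform shows that $-\Delta$ is self-adjoint on $H^2(\Omega)$, with graph norm equivalent to the $H^2$ norm. By odd reflection, the same is true on $H^2(\Omega^+) \cap H^1_0(\Omega^+)$. \emph{Rellich's theorem} refers to the compactness of the embedding $H^2 \hookrightarrow H^1$ on $(a,b) \times \TT^{d-1}$, for finite $a < b$. \emph{Weyl's criterion} states that, for $T$ self-adjoint, $E \in \ess(T)$ iff there are unit vectors $\psi_k \rightharpoonup 0$ in the domain of $T$ with $(T - E) \psi_k \to 0$.

\section{First facts}
\label{sec:facts}

\subsection{Spectral flow}

We use the definition of Phillips~\cite{Phi96, BLP05}, with the sign convention of~\cite{Gon22}. Fix a self-adjoint operator $A$ and $E \in \R$. Let $\cF$ be the set of operators $T = A + B$ with $B$ bounded self-adjoint and $E \notin \ess(T)$, with the distance $\| B - B' \|$. For $a > E$, we set
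\[
    \cO_a := \big\{ T \in \cF, \ a \notin \sigma(T), \ [E, a] \cap \ess(T) = \emptyset \big\},
    \qquad N_a(T) := \operatorname{rank} \one_{[E, a)}(T).
\]
The spectral projector of $T$ on a bounded interval with endpoints outside $\sigma(T)$ is a Cauchy integral of the resolvent, so its rank is locally constant in $T$. It follows that the sets $\cO_a$ form an open cover of $\cF$, and that $N_b - N_a$ is locally constant on $\cO_a \cap \cO_b$.

Given a continuous loop $(T_t)_{t \in \TT^1}$ in $\cF$, choose $0 = t_0 < \dots < t_m = 1$ and $a_1, \dots, a_m$ so that $T_t \in \cO_{a_j}$ for $t \in [t_{j-1}, t_j]$. With $a_{m+1} := a_1$, the {\bf spectral flow} is
\begin{equation} \label{eq:Sf}
    \Sf(T_t, E, \TT^1) := \sum_{j=1}^m \big( N_{a_j}(T_{t_{j-1}}) - N_{a_j}(T_{t_j}) \big)
    = \sum_{j=1}^m \big( N_{a_{j+1}} - N_{a_j} \big)(T_{t_j}).
\end{equation}
The $j$-th term of the first sum is the net number of eigenvalues leaving $[E, a_j)$ through $E$. It does not depend on the choice of $a_j$, and refining the subdivision does not change the sum. So the definition is independent of all choices.

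\begin{lemma} \label{lem:Sf}
    The spectral flow vanishes if $E \notin \sigma(T_t)$ for all $t$. It is additive under direct sums, and invariant under homotopies of loops in $\cF$.
\end{lemma}

\begin{proof}
    If $E$ is never in the spectrum, then $N_{a_j}(T_t)$ is constant on $[t_{j-1}, t_j]$. Next, a choice of $(t_j, a_j)$ which suits a direct sum suits both summands, and ranks add. Finally, a choice which suits a loop suits all uniformly close loops, and each term of the second sum in~\eqref{eq:Sf} is locally constant.
\end{proof}

\subsection{Weyl sequences in a gapped material}

A Weyl sequence cannot escape into a material which has a gap at its energy. This is the usual decomposition principle, see \emph{e.g.}~\cite{DL79}.

\begin{lemma} \label{lem:Weyl}
    Let $H = -\Delta + V$ on $L^2(\Omega)$ with $V \in L^\infty(\Omega, \cS_n)$, and let $E \notin \sigma(H)$. Let $U$ be either $\{ x > X \}$ or $\{ x < -X \}$. If $w_k \rightharpoonup 0$ in $H^2(U)$ and $(-\Delta + V - E) w_k \to 0$ in $L^2(U)$, then $w_k \to 0$ in $L^2(U)$.
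\end{lemma}

\begin{proof}
    By symmetry, we may take $U = \{ x > X \}$. Let $\eta(x)$ be smooth, equal to $0$ for $x \le X + 1$ and to $1$ for $x \ge X + 2$. By Rellich's theorem, $w_k \to 0$ in $H^1(\{ X < x < X+2 \})$. Hence $(1 - \eta) w_k \to 0$ in $L^2(U)$, and
    \[
        (H - E)(\eta w_k) = \eta \, (-\Delta + V - E) w_k - 2 \eta' \partial_x w_k - \eta'' w_k \to 0 \quad \text{in } L^2(\Omega).
    \]
    Since $(H - E)^{-1}$ is bounded, $\eta w_k \to 0$ as well.
\end{proof}

\section{Junctions between two channels}
\label{sec:junction}

\subsection{Proof of Theorem~\ref{th:main}}

Set $W_t := V_{R,t} - V_{L,t}$. For $\theta \in [0, \frac{\pi}{2}]$, we write $c = \cos \theta$ and $s = \sin \theta$, and we define on $L^2(\Omega) \oplus L^2(\Omega^+)$ the operator
\begin{equation} \label{eq:K}
    \boxed{ K_{\theta, t} :=
    \begin{pmatrix} H_{L,t} & 0 \\ 0 & H^\sharp_{L,t} \end{pmatrix}
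    + W_t \begin{pmatrix} c^2 (1 - \chi) & cs \\ cs & s^2 \end{pmatrix}. }
\end{equation}
The lower left entry includes the restriction from $\Omega$ to $\Omega^+$, and the upper right one includes its adjoint, the extension by zero. Thus $K_{\theta, t}$ is the direct sum of two fixed Laplacians, plus a bounded self-adjoint operator which is norm continuous in $(\theta, t)$. At the endpoints,
\begin{equation} \label{eq:endpoints}
    K_{0, t} = H^\chi_t \oplus H^\sharp_{L,t}
    \qquad \text{and} \qquad
    K_{\pi/2, t} = H_{L,t} \oplus H^\sharp_{R,t}.
\end{equation}

We claim that $E \notin \ess(K_{\theta, t})$ for all $(\theta, t)$. Otherwise, Weyl's criterion gives unit vectors $(u_k, v_k) \rightharpoonup 0$ with
\[
    (f_k, g_k) := (K_{\theta, t} - E)(u_k, v_k) \to 0.
\]
The sequences $\Delta u_k$ and $\Delta v_k$ are then bounded in $L^2$. So $u_k$ and $v_k$ are bounded in $H^2$, and tend weakly to $0$ there. From~\eqref{eq:K}, we read that
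\begin{align*}
    (-\Delta + V_{L,t} - E) \, u_k & = f_k && \text{on } \{ x < -X \}, \\
    (-\Delta + V_{R,t} - E) (c u_k + s v_k) & = c f_k + s g_k && \text{on } \{ x > X \}, \\
    (-\Delta + V_{L,t} - E) (s u_k - c v_k) & = s f_k - c g_k && \text{on } \{ x > X \}.
\end{align*}
Indeed, on $\{ x > X \}$, the last matrix in~\eqref{eq:K} is the orthogonal projector on the constant vector $(c,s)$. Lemma~\ref{lem:Weyl} applies to each line, and shows that $u_k$ and $v_k$ tend to $0$ in $L^2$ on $\{ |x| > X \}$. They also do so on $\{ |x| < X \}$, by Rellich's theorem. This contradicts the normalisation, and proves the claim.

By~\eqref{eq:endpoints}, the claim contains the first assertion of the theorem. It also shows that $\theta \mapsto (K_{\theta, t})_{t \in \TT^1}$ is a homotopy of loops in $\cF$, so Lemma~\ref{lem:Sf} gives
\[
    \Sf \big( H^\chi_t, E, \TT^1 \big) + \cI(H_{L,t}, E)
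    = \underbrace{\Sf \big( H_{L,t}, E, \TT^1 \big)}_{= \, 0} + \, \cI(H_{R,t}, E).
\]
This is the junction formula, and the indices do not involve $\chi$. Finally, if $[E, E']$ lies in the gap of both families, then the loops $H^\chi_t - \mu$, for $0 \le \mu \le E' - E$, form a homotopy in $\cF$. So the spectral flows at $E$ and at $E'$ agree. \qed

\subsection{Application to other boundary conditions}

The same proof shows that the index does not depend on the choice of Dirichlet conditions. In~\cite{Gon22}, this is proved for all fixed boundary conditions in the Hill's case, and for Neumann conditions in the Schr\"odinger case.

\begin{corollary}
    Let $\cD^\sharp \subset H^2(\Omega^+)$ be any domain on which $-\Delta$ is self-adjoint, and let $E$ be in the gap of a family $V_t$. Then the spectral flow at $E$ of the operators $-\Delta + V_t$ with domain $\cD^\sharp$ is defined, and equals $\cI(H_t, E)$.
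\end{corollary}

\begin{proof}
    By the closed graph theorem, the graph norm of $-\Delta$ controls the $H^2$ norm on $\cD^\sharp$. We used no other property of the Dirichlet domain, so Theorem~\ref{th:main} holds with $\cD^\sharp$ in its place. Take $V_{R,t} = V_t$ and the constant family $V_{L,t} = E + 1$, whose edge operators have no spectral flow. We find that the spectral flow in the statement equals $\Sf(H^\chi_t, E, \TT^1)$, which does not involve $\cD^\sharp$.
\end{proof}

\section{The differentiable case}
\label{sec:C1}

We now assume that $t \mapsto V_{L,t}$ and $t \mapsto V_{R,t}$ are $C^1$ with values in $L^\infty$, and recover the additional statements of~\cite[Sections 3.4.2 and 4.3.2]{Gon22}. The arguments of this section are essentially those of~\cite{Gon20, Gon22}. A dot denotes a derivative in $t$, and $(a,b)$ is an interval lying in the gap of both families.

\subsection{Regular energies}

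By Theorem~\ref{th:main}, the spectrum of $H^\chi_t$ in $(a,b)$ is discrete. Near any point of $\TT^1 \times (a,b)$, it is therefore the spectrum of a $C^1$ family of hermitian matrices, obtained by restriction to the range of a spectral projector. The repeated eigenvalues of such a family can be labelled as $C^1$ branches, whose slopes are given by first order perturbation theory~\cite[Theorems II.5.4 and II.6.8]{Kat95}. Namely, the slopes of the branches through $(t, E)$ are the eigenvalues of the form
\[
    q_t(\psi) := \bra \psi, \dot V^\chi_t \psi \ket_{L^2(\Omega)}, \qquad \psi \in \Ker(H^\chi_t - E).
\]
The energy $E$ is {\bf regular} if none of these slopes vanishes, for any $t$. We write $\sign q$ for the number of positive minus the number of negative eigenvalues of a form $q$.

\begin{lemma} \label{lem:regular}
    Almost every $E \in (a,b)$ is regular. At a regular energy, there are finitely many crossings, and $\Sf(H^\chi_t, E, \TT^1) = - \sum_t \sign q_t$.
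\end{lemma}

\begin{proof}
    Countably many local branches describe the whole spectrum in $(a,b)$, and the critical values of each form a null set by Sard's lemma. At a regular energy, the crossing times form a closed discrete subset of $\TT^1$. A branch of negative slope contributes $+1$ to~\eqref{eq:Sf}, and a branch of positive slope contributes $-1$.
\end{proof}

In particular, \eqref{eq:Sf} agrees with the definition by crossings used in~\cite{Gon22}.

\subsection{The Maslov index}

Let $\cH_b := H^{3/2}(\TT^{d-1}) \times H^{1/2}(\TT^{d-1})$, which is $\C^n \times \C^n$ when $d = 1$. It carries the non degenerate form
\[
    \omega \big( (f, f'), (g, g') \big) := \bra f, g' \ket_{L^2} - \bra f', g \ket_{L^2}.
\]
The map $\Tr \psi := (\psi, \partial_x \psi)|_{x = 0}$ is bounded from $H^2(\Omega^\pm)$ onto $\cH_b$, see~\cite[Chapter 1, Theorem 8.3]{LM72}. Two functions in $H^2(\Omega^+)$ and $H^2(\Omega^-)$ glue to an element of $H^2(\Omega)$ iff their traces agree. So there is a bounded map $\cE : \cH_b \to H^2(\Omega)$ with $\Tr \cE u = u$. Integration by parts gives
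\begin{equation} \label{eq:Green}
    \bra \phi, -\Delta \psi \ket_{L^2(\Omega^\pm)} - \bra -\Delta \phi, \psi \ket_{L^2(\Omega^\pm)} = \pm \, \omega(\Tr \phi, \Tr \psi).
\end{equation}

Let $E$ be in the gap of a $C^1$ family $V_t$, and let $\ell^\pm_t$ be the space of traces of the solutions $\psi^\pm \in H^2(\Omega^\pm)$ of $(-\Delta + V_t - E) \psi^\pm = 0$. Two solutions $\psi^+$ and $\psi^-$ with the same trace glue to an element of $\Ker(H_t - E) = \{ 0 \}$. So each solution is determined by its trace, and $\ell^+_t \cap \ell^-_t = \{ 0 \}$. For $u \in \cH_b$, the functions
\[
    G^\pm_t u := \big[ (H_t - E)^{-1} \one_{\Omega^\mp} (H_t - E) \cE u \big] \big|_{\Omega^\pm}
\]
are solutions whose traces add up to $u$. Hence $\cH_b = \ell^+_t \oplus \ell^-_t$, with bounded projectors $C^\pm_t := \Tr G^\pm_t$. By~\eqref{eq:Green}, $\omega$ vanishes on each summand. If $u$ is $\omega$-orthogonal to $\ell^\pm_t$, then $C_t^\mp u$ is $\omega$-orthogonal to both summands, hence is null. So each $\ell^\pm_t$ equals its $\omega$-orthogonal, that is, it is a Lagrangian plane. The maps $G^\pm_t : \cH_b \to H^2(\Omega^\pm)$ are $C^1$ in $(t, E)$. So are the orthogonal projectors $P^\pm_t$ on $\ell^\pm_t$, by the identity $P = C (1 + C - C^*)^{-1}$.

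We apply this to our two families, and consider the crossing form
\[
    \beta_t(u) := \omega \big( u, \dot P^+_{R,t} u \big) - \omega \big( u, \dot P^-_{L,t} u \big), \qquad u \in \ell^+_{R,t} \cap \ell^-_{L,t}.
\]
When all these forms are non degenerate, the {\bf Maslov index} of~\cite{Gon22} is $\Mas(\ell^+_{R,t}, \ell^-_{L,t}, \TT^1) := \sum_t \sign \beta_t$.

\begin{corollary}
    Let $E \in (a,b)$ and $\chi_0 := \one_{\Omega^-}$. The forms $\beta_t$ are all non degenerate iff $E$ is regular for $H^{\chi_0}_t$. In this case, for all $\chi$ as in Theorem~\ref{th:main},
    \[
        \Sf \big( H^\chi_t, E, \TT^1 \big) = \Mas \big( \ell^+_{R,t}, \ell^-_{L,t}, \TT^1 \big).
    \]
\end{corollary}

\begin{proof}
    By Theorem~\ref{th:main}, we may take $\chi = \chi_0$. By gluing, $\Tr$ is a bijection from $\Ker(H^{\chi_0}_t - E)$ to $\ell^+_{R,t} \cap \ell^-_{L,t}$. Let $\psi$ be in this kernel, and let $u := \Tr \psi$. The function $\phi_\tau := G^+_{R,\tau} P^+_{R,\tau} u$ solves $(-\Delta + V_{R,\tau} - E) \phi_\tau = 0$ on $\Omega^+$, has trace $P^+_{R,\tau} u$, and equals $\psi$ at $\tau = t$. We differentiate at $\tau = t$ and use~\eqref{eq:Green} to get
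    \[
        \omega \big( u, \dot P^+_{R,t} u \big)
        = \bra \psi, (-\Delta + V_{R,t} - E) \dot \phi_t \ket_{L^2(\Omega^+)}
        = - \bra \psi, \dot V_{R,t} \psi \ket_{L^2(\Omega^+)}.
    \]
    On $\Omega^-$, the sign in~\eqref{eq:Green} is reversed, and $\omega ( u, \dot P^-_{L,t} u ) = \bra \psi, \dot V_{L,t} \psi \ket_{L^2(\Omega^-)}$. So $\beta_t(\Tr \psi) = - q_t(\psi)$, and Lemma~\ref{lem:regular} concludes the proof.
\end{proof}

At the remaining energies, the Maslov index is defined by homotopy, for instance by moving $E$ to a regular energy in $(a,b)$. The spectral flow is constant on $(a,b)$, so the equality holds on the whole interval.

\begin{thebibliography}{KSV14}

\bibitem[Ati67]{Ati67}
M.~F. Atiyah, \emph{$K$-theory}, W.~A. Benjamin, 1967.

\bibitem[Bal26]{Bal26}
G.~Bal, \emph{A bulk--edge correspondence for two-dimensional self-adjoint boundary and interface problems}, arXiv:2610.05616.

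\bibitem[BLP05]{BLP05}
B.~Booss-Bavnbek, M.~Lesch and J.~Phillips, \emph{Unbounded Fredholm operators and spectral flow}, Canad. J. Math. \textbf{57} (2005), 225--250.

\bibitem[Bou25]{Bou25}
C.~Bourne, \emph{Interfaces of discrete systems -- spectral and index properties}, arXiv:2508.17813.

\bibitem[Bun95]{Bun95}
U.~Bunke, \emph{A $K$-theoretic relative index theorem and Callias-type Dirac operators}, Math. Ann. \textbf{303} (1995), 241--279.

\bibitem[DL79]{DL79}
H.~Donnelly and P.~Li, \emph{Pure point spectrum and negative curvature for noncompact manifolds}, Duke Math. J. \textbf{46} (1979), 497--503.

\bibitem[Dro21]{Dro21}
A.~Drouot, \emph{The bulk-edge correspondence for continuous dislocated systems}, Ann. Inst. Fourier \textbf{71} (2021), 1185--1239.

\bibitem[Gon20]{Gon20}
D.~Gontier, \emph{Edge states in ordinary differential equations for dislocations}, J. Math. Phys. \textbf{61} (2020), 043507.

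\bibitem[Gon22]{Gon22}
D.~Gontier, \emph{Edge states for second order elliptic operators in a channel}, J. Spectr. Theory \textbf{12} (2022), 1155--1202. Numbering refers to arXiv:2102.00275.

\bibitem[GT24]{GT24}
D.~Gontier and C.~Tauber, \emph{Topological junctions for one-dimensional systems}, arXiv:2412.15887.

\bibitem[GL83]{GL83}
M.~Gromov and H.~B. Lawson, \emph{Positive scalar curvature and the Dirac operator on complete Riemannian manifolds}, Publ. Math. IH\'ES \textbf{58} (1983), 83--196.

\bibitem[Hat93]{Hat93}
Y.~Hatsugai, \emph{Chern number and edge states in the integer quantum Hall effect}, Phys. Rev. Lett. \textbf{71} (1993), 3697--3700.

\bibitem[Kat95]{Kat95}
T.~Kato, \emph{Perturbation theory for linear operators}, Classics in Mathematics, Springer, 1995.

\bibitem[KN12]{KN12}
M.~I. Katsnelson and V.~E. Nazaikinskii, \emph{The Aharonov--Bohm effect for massless Dirac fermions and the spectral flow of Dirac type operators with classical boundary conditions}, arXiv:1204.2276.

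\bibitem[KSV14]{KSV14}
M.~Kotani, H.~Schulz-Baldes and C.~Villegas-Blas, \emph{Quantization of interface currents}, J. Math. Phys. \textbf{55} (2014), 121901.

\bibitem[LM72]{LM72}
J.-L. Lions and E.~Magenes, \emph{Non-homogeneous boundary value problems and applications, Vol.~I}, Springer, 1972.

\bibitem[Phi96]{Phi96}
J.~Phillips, \emph{Self-adjoint Fredholm operators and spectral flow}, Canad. Math. Bull. \textbf{39} (1996), 460--467.

\end{thebibliography}

\end{document}
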